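\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Na}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MA}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\sF}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\co}{co}
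\newcommand{\cco}{\overline{\co}\,}
\allowdisplaybreaks

\begin{document}

\title{Bounded arbitrage without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total variation distance between the closed convex hulls of two compact sets of probabilities equals the largest sure gain from a bet with normalized stakes. We determine what remains of this duality for Borel, or analytic, sets of probabilities on a Polish space, when hulls are formed with countably additive mixtures. It always holds for asymptotic bets. For a single Borel stake it holds if one of the two sets is dominated, and the worst duality gap within any given model is exactly twice the mass that escapes domination. For universally measurable stakes the duality is equivalent to the existence of a medial limit, and is thus independent of the usual axioms of set theory. The same is true of the much weaker claim that nearly singular sets admit some arbitrage. We also show that an optimal Borel stake need not exist in the compact case, and we identify the state spaces on which the duality holds for all closed convex sets. Applications concern opinion pooling and minimax testing.
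\end{abstract}

\section{Introduction}

De Finetti's Coherence Theorem says that prices allowing no sure gain are averages of payoffs. Nascimento (2024) made this statement quantitative. His main theorem asserts that, for weak* compact sets $\PP$ and $\QQ$ of probability measures on a compact metric space $X$,
\begin{equation}\label{eq:source}
\min_{P\in\cco\PP,\,Q\in\cco\QQ}\norm{P-Q}_1=\sup_{f}\ \min_{P\in\PP,\,Q\in\QQ}\left(\int_X f\,dP-\int_X f\,dQ\right),
\end{equation}
where $f$ ranges over the continuous functions from $X$ to $[-1,1]$. A bound on the gains from arbitrage is therefore also a bound on the distance to a model of rational behavior. Compactness is a real restriction here. It rules out the probabilities on the line with a given mean, and populations whose opinions depend measurably but not continuously on their types.

Formulas like (\ref{eq:source}) have a parallel history in statistics. Kraft (1955), crediting Le Cam, obtained one with measurable $f$ when a single measure dominates both sets. The most general results we know of are due to Larsson et al.\ (2026). They prove (\ref{eq:source}) for weakly compact convex sets on any metric space. They also give a formula for arbitrary sets, in which the convex hulls are closed up in the space of \emph{finitely} additive measures. Klein and K\"ostenberger (2026) retain countable additivity, for families with a localizability property, by enlarging the $\sigma$-algebra. These papers leave open when the duality holds with ordinary priors on one side and ordinary measurable stakes on the other.

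In this paper we answer that question for analytic sets on a Polish space, a class that includes all Borel sets. Let $D$ be the distance between the countably additive mixtures of $\PP$ and those of $\QQ$. Let $\theta(\PP)\in[0,1]$ be the least number such that, for some reference measure, no element of $\PP$ has more than that much singular mass. We prove the following.
\begin{enumerate}
\item The distance $D$ is always the largest gain from an asymptotic bet. A single Borel stake gains at least $D-2\min\{\theta(\PP),\theta(\QQ)\}$. In particular, the duality is exact as soon as \emph{one} set is dominated (Theorem \ref{thm:duality}).
\item This estimate is sharp in every model. Over pairs of sets of mixtures of an analytic set $\MA$, the worst duality gap for Borel stakes is exactly $2\theta(\MA)$ (Theorem \ref{thm:converse} and Corollary \ref{cor:gap}).
\item With universally measurable stakes, the duality holds for all analytic pairs if, and only if, a medial limit exists (Theorem \ref{thm:equivalence}). So the unrestricted form of (\ref{eq:source}) can be neither proved nor refuted in ZFC.
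\end{enumerate}
Two further results concern (\ref{eq:source}) itself. Its supremum need not be attained by any Borel function, which confirms a suspicion of Larsson et al.\ (2026) about minimax tests. And we list the Polish spaces on which it extends to all closed convex sets.

The idea of separating sets of measures through capacitability and medial limits is due to Mokobodzki, whose results on mutually singular sets, the case $D=2$, are reported in Talagrand (1981). Theorem \ref{thm:duality} is a quantitative form of that theory, and we claim no originality for the method of its proof. Medial limits have also served as a sufficient condition in robust finance, as in Nutz (2014) and Bartl et al.\ (2019). The first example in which Borel separation fails is, to our knowledge, that of Blackwell (1980). Our main contribution is the converse direction: an arbitrarily small arbitrage in one explicit problem already produces a medial limit, and this problem can be embedded in every undominated model.

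Section \ref{sec:setting} fixes the notation and Section \ref{sec:general} states the results. Section \ref{sec:applications} applies them to the aggregation of opinions and to testing. Section \ref{sec:conclusion} describes what we leave open, and Appendix A contains the proofs.

\section{Setting}\label{sec:setting}

Throughout, $X$ is a Polish space and $\Delta(X)$ is the set of its Borel probability measures, itself Polish under weak convergence. We abbreviate $\int_X f\,dP$ to $P(f)$. The total variation norm $\norm{\cdot}_1$ is scaled so that mutually singular probabilities are at distance $2$. A nonempty subset of a Polish space is \emph{analytic} if it is a continuous image of $\Na^\Na$. A function is \emph{universally measurable} if it is measurable for the completion of every Borel probability. Borel sets and their Borel images are analytic, and analytic sets are universally measurable; see Kechris (1995). The sets of probabilities in our statements are nonempty.

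A prior $m\in\Delta(\Delta(X))$ defines the mixture $P_m(E)=\int P(E)\,dm(P)$. For analytic sets $\PP,\QQ\subseteq\Delta(X)$ we put
\[
\mix\PP=\{P_m: m(\PP)=1\},\qquad D(\PP,\QQ)=\inf_{P\in\mix\PP,\,Q\in\mix\QQ}\norm{P-Q}_1 .
\]
If $\PP$ is closed and convex, then $\mix\PP=\PP$ by the separating hyperplane theorem. If $\PP$ is compact, then $\mix\PP$ is compact and convex, and hence equals $\cco\PP$.

A \emph{stake} is a function $f\colon X\to[-1,1]$. We write $\sC\subseteq\sB\subseteq\sU$ for the continuous, the Borel and the universally measurable stakes. The \emph{gain} of $f\in\sU$ and the \emph{value} of a class $\sF\in\{\sC,\sB,\sU\}$ are
\[
G(f;\PP,\QQ)=\inf_{P\in\PP}P(f)-\sup_{Q\in\QQ}Q(f),\qquad V_\sF(\PP,\QQ)=\sup_{f\in\sF}G(f;\PP,\QQ).
\]
A stake with positive gain is an \emph{arbitrage}. Mixing does not change gains (Fact \ref{fact:mixture} below), so
\[
0\le V_\sC\le V_\sB\le V_\sU\le D\le 2 .
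\]
In this notation, (\ref{eq:source}) says that $V_\sC=D$ in the compact case.

To measure the failure of domination, let
\[
s_\lambda(P)=\max\{P(E):E\text{ Borel},\ \lambda(E)=0\}
\]
be the mass of the part of $P$ that is singular to $\lambda\in\Delta(X)$, and define
\[
\theta(\MA)=\inf_{\lambda\in\Delta(X)}\ \sup_{P\in\MA}s_\lambda(P)\qquad\text{for }\MA\subseteq\Delta(X).
\]
The infimum is attained (Fact \ref{fact:theta}), so $\theta(\MA)=0$ exactly when $\MA$ is dominated. If $X$ is uncountable, then $\theta(\Delta(X))=1$, and the set of all $\epsilon$-contaminations $(1-\epsilon)P+\epsilon R$ of a fixed $P$ has $\theta=\epsilon$.

Finally, for a probability $\mu$ on $[0,1]^\Na$, let $\bar\mu=(\bar\mu_n)$ be the sequence of means of the coordinates. A \emph{medial limit} is a linear functional $L$ on $\ell^\infty$ such that $\liminf_n y_n\le L(y)\le\limsup_n y_n$ for all $y$, the restriction of $L$ to $[0,1]^\Na$ is universally measurable, and
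\begin{equation}\label{eq:medial}
\int L\,d\mu=L(\bar\mu)\qquad\text{for all }\mu\in\Delta([0,1]^\Na).
\end{equation}
We denote by (M) the statement that a medial limit exists. The Continuum Hypothesis implies (M), by a theorem of Mokobodzki (see Meyer, 1973) and Christensen (1974). Larson (2009) showed that, if ZFC is consistent, it remains so with the negation of (M).\footnote{Larson rules out even the universally measurable finitely additive probabilities on $\Na$ that vanish on singletons.} All our results are theorems of ZFC, in which (M) appears explicitly when it is involved.

\section{The general result}\label{sec:general}

We first enlarge the set of bets by letting the bettor pass to the limit, with a sequence of bets judged by its worst asymptotic performance.

\begin{definition}
The family $\LL$ of \emph{asymptotic bets} is the smallest family of functions from $\Delta(X)\times\Delta(X)$ to $[-2,2]$ that contains $(P,Q)\mapsto P(f)-Q(f)$ for each $f\in\sC$, and contains $\liminf_n\Phi_n$ whenever it contains every $\Phi_n$.
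\end{definition}

\begin{theorem}\label{thm:duality}
Let $X$ be Polish, and let $\PP,\QQ\subseteq\Delta(X)$ be analytic.
\begin{enumerate}
\item[(i)] $\displaystyle D(\PP,\QQ)=\max_{\Phi\in\LL}\ \inf_{P\in\PP,\,Q\in\QQ}\Phi(P,Q)$.
\item[(ii)] Some Borel stake $f$ satisfies
\[
G(f;\PP,\QQ)\ge D(\PP,\QQ)-2\min\{\theta(\PP),\theta(\QQ)\}.
\]
In particular, $D(\PP,\QQ)=\max_{f\in\sB}G(f;\PP,\QQ)$ if $\PP$ or $\QQ$ is dominated.
\item[(iii)] If {\rm(M)} holds, then $D(\PP,\QQ)=\max_{f\in\sU}G(f;\PP,\QQ)$.
\end{enumerate}
\end{theorem}

Part (i) extends (\ref{eq:source}) with no assumption of compactness or domination. The other two parts say when an asymptotic bet can be replaced by a single stake. The next example, adapted from Nascimento (2024) and Larsson et al.\ (2026), explains why we use mixtures and discontinuous stakes.

\begin{example}\label{ex:hulls}
Let $X=[0,1]$. If $\PP$ consists of Lebesgue measure and $\QQ$ of all point masses, then $V_\sU=D=0$, although $\PP$ is at distance $2$ from the convex hull of $\QQ$. If $\PP=\{\delta_0\}$ and $\QQ=\{\delta_{1/k}:k\in\Na\}$, then $V_\sB=D=2$, although $\delta_0\in\cco\QQ$ and $V_\sC=0$. \qed
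\end{example}

The limits of Theorem \ref{thm:duality} can all be traced to one problem.

\begin{example}\label{ex:canonical}
Let $\Omega=\{0,1\}^\Na$, so that a state $\omega$ records which of infinitely many events occur. For $\eta>0$ define
\begin{align*}
\NN_\eta&=\{\mu\in\Delta(\Omega):\bar\mu_n\le\eta\text{ for all }n\},\\
\HH_{\eta,k}&=\{\mu\in\Delta(\Omega):\bar\mu_n\ge1-\eta\text{ for all }n\ge k\},\qquad\HH_\eta=\textstyle\bigcup_k\HH_{\eta,k}.
\end{align*}
One group finds each event unlikely, and the other finds all but finitely many of them likely. All these sets are convex, and $\NN_\eta$ and $\HH_{\eta,k}$ are compact. Let $\eta<1/2$. The asymptotic bet obtained from the stakes $2\omega_n-1$ gains at least $2-4\eta$. On the other hand, with $\zero$ and $\one$ denoting the constant sequences, the measures
\[
P_0=(1-\eta)\delta_\one+\eta\delta_\zero\in\HH_{\eta,1}\quad\text{and}\quad Q_0=\eta\delta_\one+(1-\eta)\delta_\zero\in\NN_\eta
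\]
are at distance $2-4\eta$. Hence $D(\HH_\eta,\NN_\eta)=2-4\eta$. \qed
\end{example}

For small $\eta$ the two groups disagree almost completely. Yet a single stake that exploits their disagreement, however slightly, is hard to come by.

\begin{proposition}\label{prop:core}
Let $0<\eta<1/2$. Suppose that a bounded universally measurable function $h$ on $\Omega$ satisfies
\begin{equation}\label{eq:margin}
\inf_{\mu\in\HH_\eta}\mu(h)>\sup_{\mu\in\NN_\eta}\mu(h).
\end{equation}
Then $h$ is not Borel, and {\rm(M)} holds.
\end{proposition}

No linearity is assumed of $h$. The proof first finds a positive linear functional on $\ell^\infty$ that lies below $h$ up to a constant. This functional need not be measurable. We then show that it has a nonzero part that is measurable and commutes with integration.

Example \ref{ex:canonical} can be embedded in any undominated model, with essentially no loss in the constant.

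\begin{theorem}\label{thm:converse}
Let $\MA\subseteq\Delta(X)$ be analytic, and let $\epsilon>0$. There are convex sets $\PP,\QQ\subseteq\mix\MA$, with $\PP$ $\sigma$-compact and $\QQ$ compact, such that
\[
D(\PP,\QQ)\ge2\theta(\MA)-\epsilon\qquad\text{and}\qquad V_\sB(\PP,\QQ)=0 .
\]
If {\rm(M)} fails, then also $V_\sU(\PP,\QQ)=0$.
\end{theorem}

The two theorems together determine the worst duality gap of every analytic model.

\begin{corollary}\label{cor:gap}
For analytic $\MA\subseteq\Delta(X)$, let $\Gamma_\sF(\MA)$ be the supremum of $D(\PP,\QQ)-V_\sF(\PP,\QQ)$ over all analytic $\PP,\QQ\subseteq\mix\MA$. Then
\[
\Gamma_\sB(\MA)=2\theta(\MA),\qquad
\Gamma_\sU(\MA)=\begin{cases}0,&\text{if {\rm(M)} holds,}\\ 2\theta(\MA),&\text{otherwise.}\end{cases}
\]
\end{corollary}

The same obstruction is present in the compact case. There the duality holds, but its supremum may be out of reach.

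\begin{proposition}\label{prop:attain}
Let $X$ be an uncountable Polish space. There are compact convex sets $\PP,\QQ\subseteq\Delta(X)$ such that no Borel stake has gain $D(\PP,\QQ)$, and some universally measurable stake has this gain if, and only if, {\rm(M)} holds.
\end{proposition}

We can now say exactly what it takes to drop compactness from (\ref{eq:source}).

\begin{theorem}\label{thm:equivalence}
Fix an uncountable Polish space $X$, such as $[0,1]$, and $\epsilon\in(0,2)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] A medial limit exists.
\item[(ii)] $D(\PP,\QQ)=\max_{f\in\sU}G(f;\PP,\QQ)$ for all analytic $\PP,\QQ\subseteq\Delta(X)$.
\item[(iii)] If $\PP$ is $\sigma$-compact, $\QQ$ is compact and $D(\PP,\QQ)>2-\epsilon$, then some universally measurable stake is an arbitrage.
\item[(iv)] If $\PP$ and $\QQ$ are compact, then some universally measurable stake has gain $D(\PP,\QQ)$.
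\end{enumerate}
In particular, if ZFC is consistent, each of these statements is independent of it.
\end{theorem}

Thus there is no middle ground. Either the exact duality holds for all analytic sets, with an optimal stake, or it fails almost totally for a pair of sets that only just fails to be compact.

One might instead keep the closed convex sets of (\ref{eq:source}) and drop only the compactness of $X$. The last result of this section settles that variant.

\begin{proposition}\label{prop:spaces}
Let $X$ be Polish. The equality $V_\sF(\PP,\QQ)=D(\PP,\QQ)$ holds for all closed convex $\PP,\QQ\subseteq\Delta(X)$
\begin{enumerate}
\item[(i)] with $\sF=\sC$ if, and only if, $X$ is compact or discrete;
\item[(ii)] with $\sF=\sB$ if, and only if, $X$ is compact or countable;
\item[(iii)] with $\sF=\sU$ if, and only if, $X$ is compact or countable, or {\rm(M)} holds.
\end{enumerate}
Whenever it fails, there are closed convex pairs with $V_\sF=0$ and $D$ arbitrarily close to $2$.
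\end{proposition}

\section{Applications}\label{sec:applications}

\subsection{Pooling the opinions of a large population}

Let $P$ be the belief of a planner and $\QQ$ the set of beliefs in a population. Nascimento (2024, Propositions 3 and 4) characterizes when $P$ is nearly a linear pool, assuming that $X$ and $\QQ$ are compact. A singleton is dominated, so Theorem \ref{thm:duality}(ii) removes both assumptions without any appeal to (M). It covers, for example, every population indexed in a Borel way by a Polish space of types. We write $\osc f=\sup f-\inf f$.

\begin{proposition}\label{prop:pooling}
Let $P\in\Delta(X)$, let $\QQ\subseteq\Delta(X)$ be analytic, and let $\epsilon\ge0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For every $\epsilon'>\epsilon$ there is a prior $m$ with $m(\QQ)=1$ such that $P=Q_m+e$ and $\norm{e}_1\le\epsilon'$.
\item[(ii)] $P(f)\le\sup_{Q\in\QQ}Q(f)+\epsilon$ for every Borel stake $f$.
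\item[(iii)] If $f$ and $g$ are bounded Borel functions with $Q(f)\ge Q(g)$ for all $Q\in\QQ$, then $P(f)\ge P(g)-\frac\epsilon2\osc(f-g)$.
\end{enumerate}
\end{proposition}

Condition (iii) is Nascimento's approximate Pareto condition, imposed on Borel payoffs. Example \ref{ex:hulls} shows that continuous payoffs would not suffice. The slack in (i) is also needed, as one sees from $\epsilon=0$, $P=\delta_0$ and $\QQ=\{(1-\frac1k)\delta_0+\frac1k\delta_1:k\in\Na\}$.

\subsection{Minimax tests and priors}

A test of $\QQ$ against $\PP$ is a Borel function $\phi\colon X\to[0,1]$. Define the minimax risk and the largest Bayes risk by
\begin{align*}
r^*&=\inf_\phi\Big[\sup_{Q\in\QQ}Q(\phi)+\sup_{P\in\PP}P(1-\phi)\Big],\\
b^*&=\sup_{P\in\mix\PP,\,Q\in\mix\QQ}\ \inf_\phi\,[Q(\phi)+P(1-\phi)].
\end{align*}

\begin{proposition}\label{prop:testing}
For analytic hypotheses $\PP$ and $\QQ$,
\[
b^*\le r^*\le b^*+\min\{\theta(\PP),\theta(\QQ)\},
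\]
and a minimax test exists if one hypothesis is dominated. For an analytic model $\MA$, the equality $r^*=b^*$ holds for all analytic hypotheses in $\mix\MA$ if, and only if, $\MA$ is dominated. Finally, there are compact convex hypotheses on $[0,1]$ with no minimax test.
\end{proposition}

Larsson et al.\ (2026) express $r^*$, for arbitrary hypotheses, through a closest pair of finitely additive measures. Proposition \ref{prop:testing} shows that ordinary priors give the same number when one hypothesis is dominated and the other is merely analytic. It also gives a converse to the Kraft--Le Cam theorem: within the mixtures of any undominated analytic model, there are hypotheses for which ordinary priors give the wrong number.

\section{Concluding remarks}\label{sec:conclusion}

We have located the boundary of the bounded arbitrage principle among analytic sets of probabilities. Some regularity of the sets is indispensable. If $\PP$ consists of the point masses on a Bernstein subset of $[0,1]$, and $\QQ$ of those on its complement, then all mixtures are countable and $D=2$. An arbitrage in $\sU$ would make the Bernstein set Lebesgue measurable, so $V_\sU=0$.

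Statement (iii) of Theorem \ref{thm:equivalence} covers every threshold below $2$, but we have not settled the endpoint. Under (M), analytic sets with $D=2$ admit an arbitrage, as Mokobodzki already knew. We do not know whether this special case implies (M). Our argument takes a subgradient at the constant sequence $1-\eta$, which ceases to be an interior point when $\eta=0$. For Borel stakes, the endpoint statement is false by the example of Blackwell (1980).

\appendix
\section{Proofs}

\subsection{Preliminary facts}

The first three facts are standard or elementary.

\begin{fact}\label{fact:mixture}
Let $y\mapsto R_y$ be a Borel map from a Polish space $Y$ to $\Delta(X)$, and let $R_m=\int R_y\,dm(y)$ for $m\in\Delta(Y)$. If $f$ is a Borel (universally measurable) stake, then $y\mapsto R_y(f)$ is Borel (universally measurable), and $R_m(f)=\int R_y(f)\,dm(y)$.
\end{fact}

\begin{proof}
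For Borel $f$, use the monotone class theorem. For $f\in\sU$ and a given $m$, choose Borel stakes $f_1\le f\le f_2$ with $R_m(f_1)=R_m(f_2)$. Then $R_y(f_1)\le R_y(f)\le R_y(f_2)$, with equality for $m$-almost every $y$.
\end{proof}

\begin{fact}\label{fact:theta}
The infimum defining $\theta$ is attained. For countable unions, $\theta(\bigcup_i\MA_i)=\sup_i\theta(\MA_i)$. If $\MA$ is analytic, then $\theta(\mix\MA)=\theta(\MA)$.
\end{fact}

\begin{proof}
If $\lambda=\sum_i2^{-i}\lambda_i$, then $s_\lambda\le s_{\lambda_i}$ for each $i$. This gives the first two claims. If $\lambda(E)=0$ and $m(\MA)=1$, then $P_m(E)=\int P(E)\,dm\le\sup_{P\in\MA}s_\lambda(P)$. Together with $\MA\subseteq\mix\MA$, this gives the third.
\end{proof}

The next fact is the known compact case (Nascimento, 2024; Larsson et al., 2026).

\begin{fact}\label{fact:compact}
If $\PP,\QQ\subseteq\Delta(X)$ are compact, then $V_\sC(\PP,\QQ)=D(\PP,\QQ)$.
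\end{fact}

\begin{proof}
By the minimax theorem of Kneser (1952), $\min_K\sup_C=\sup_C\min_K$ for a function on $K\times C$ that is affine in each variable and continuous in the first, where $K$ is compact and convex and $C$ is convex. Apply it to $P_m(f)-Q_{m'}(f)$, with $(m,m')\in K=\Delta(\PP)\times\Delta(\QQ)$ and $f\in C=\sC$. The supremum over $f$ is $\norm{P_m-Q_{m'}}_1$, and the minimum over $(m,m')$ is $G(f;\PP,\QQ)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:duality}}

Write $D=D(\PP,\QQ)$.

\medskip\noindent\emph{Part (i).} Consider the Borel functions $\Phi\colon\Delta(X)^2\to[-2,2]$ such that
\[
\int\Phi\,d(m\otimes m')\le\norm{P_m-Q_{m'}}_1\quad\text{for all priors }m,m'.
\]
They include the bets with continuous stakes and, by Fatou's lemma, are closed under $\liminf$. So they include all of $\LL$, and $\inf_{\PP\times\QQ}\Phi\le D$ for every $\Phi\in\LL$.

For the converse, take a continuous surjection $\varphi\colon\Na^\Na\to\PP\times\QQ$ and fix $c<D$. Call $S\subseteq\Na^\Na$ \emph{good} if some $\Phi\in\LL$ has $\Phi\circ\varphi\ge c$ on $S$. The union of an increasing sequence of good sets is good, as witnessed by the $\liminf$ of the corresponding bets. Suppose that $\Na^\Na$ is not good. We can then choose $k_1,k_2,\dots$ successively so that none of the sets
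\[
S_j=\{\alpha\in\Na^\Na:\alpha_i\le k_i\text{ for all }i\le j\}
\]
is good. The set $S=\bigcap_jS_j$ is compact, so the two projections of $\varphi(S)$ are compact sets $\KK_1\subseteq\PP$ and $\KK_2\subseteq\QQ$. Since $D(\KK_1,\KK_2)\ge D>c$, Fact \ref{fact:compact} gives $f\in\sC$ with $G(f;\KK_1,\KK_2)>c$. Hence the open set
\[
U=\varphi^{-1}\{(P,Q):P(f)-Q(f)>c\}
\]
is good and contains $S$. Any sequence with $\alpha^j\in S_j$ is bounded in each coordinate, and so has a subsequence converging to a point of $S$. Therefore $S_j\subseteq U$ for some $j$, a contradiction.

Thus for each $n$ some $\Phi_n\in\LL$ is at least $D-1/n$ on $\PP\times\QQ$. The bet $\Phi^*=\liminf_n\Phi_n$ is at least $D$ there.

\medskip\noindent\emph{Part (ii).} Since $G(f;\PP,\QQ)=G(-f;\QQ,\PP)$, we may assume $\theta(\PP)\le\theta(\QQ)$. Let $\lambda$ attain $\theta(\PP)$, and let $P^a$ be the part of $P$ that is absolutely continuous with respect to $\lambda$. We claim that for every $\Phi\in\LL$ there is $f\in\sB$ with
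\begin{equation}\label{eq:induction}
\Phi(P,Q)\le P^a(f)+s_\lambda(P)-Q(f)\quad\text{for all }P,Q\in\Delta(X).
\end{equation}
This is clear for a bet with a continuous stake. Suppose that $\Phi=\liminf_n\Phi_n$ and that $f_n$ works for $\Phi_n$. By weak compactness in $L^2(\lambda)$ and Mazur's lemma, there are finite convex combinations $g_n\in\co\{f_k:k\ge n\}$ that converge $\lambda$-almost everywhere. Define $f=\liminf_ng_n$ at every point of $X$. We have
\[
\inf_{k\ge n}\Phi_k(P,Q)\le P^a(g_n)+s_\lambda(P)-Q(g_n).
\]
Here $P^a(g_n)\to P^a(f)$ by dominated convergence, and $\liminf_nQ(g_n)\ge Q(f)$ by Fatou's lemma. Letting $n\to\infty$ gives (\ref{eq:induction}), and the claim follows.

Apply the claim to $\Phi^*$. Since $P^a(f)\le P(f)+s_\lambda(P)$, we get $D\le P(f)-Q(f)+2\theta(\PP)$ on $\PP\times\QQ$.

\medskip\noindent\emph{Part (iii).} Let $L$ be a medial limit. For $f_n\in\sU$, put $f(x)=L((f_n(x))_n)$. Applying (\ref{eq:medial}) to the law of $((1+f_n)/2)_n$ under each $P$ shows that $f\in\sU$ and $P(f)=L((P(f_n))_n)$. Consequently,
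\[
P(f)-Q(f)\ge\liminf_n\,[P(f_n)-Q(f_n)]\quad\text{for all }P,Q.
\]
So the functions $\Phi$ that are bounded above by $P(f)-Q(f)$ for some $f\in\sU$ are closed under $\liminf$. They therefore include $\Phi^*$. \qed

\subsection{Proof of Proposition \ref{prop:core}}

For a bounded, possibly nonmeasurable, function $H$ on a Polish space, let $\int^*H\,d\mu$ be the infimum of $\mu(H')$ over bounded Borel $H'\ge H$. This outer integral is monotone, subadditive and positively homogeneous, and it commutes with adding constants. It equals $\mu(H)$ if $H$ is $\mu$-measurable. Conversely, $H$ is $\mu$-measurable if $\int^*H\,d\mu\le-\int^*(-H)\,d\mu$. We use two more properties:
\begin{align}
\int^*H\,d(\mu\circ T^{-1})&\ge\int^*H\circ T\,d\mu\quad\text{for Borel maps }T,\label{eq:O1}\\
\int^*H\,d(\mu\otimes\nu)&\ge\int^*\Big(\int^*H(y,z)\,d\nu(z)\Big)d\mu(y).\label{eq:O2}
\end{align}
In each case a Borel majorant on the left yields a Borel majorant on the right with the same integral. By (\ref{eq:O2}), the outer integral of $H_1(y)+H_2(z)$ under $\mu\otimes\nu$ is at least $\int^*H_1\,d\mu+\int^*H_2\,d\nu$.

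We identify subsets of $\Na$ with their indicators, which are the points of $\Omega\subseteq\ell^\infty$. The heart of the proof is the following fact.

\begin{fact}\label{fact:key}
Let $\Lambda$ be a positive linear functional on $\ell^\infty$ that vanishes on finitely supported sequences. If for some $\eta>0$
\[
\sup_{\mu\in\NN_\eta}\int^*\Lambda(\omega)\,d\mu(\omega)<\Lambda(\Na),
\]
then a medial limit exists.
\end{fact}

\begin{proof}
For $t>0$ and $A\subseteq\Na$ define
\[
\tau_t(A)=\sup_{\mu\in\NN_t}\int^*\Lambda(\omega\cap A)\,d\mu(\omega).
\]
Then $0\le\tau_t(A)\le\Lambda(A)$, and $\tau_t(A)$ is nondecreasing in $t$.

\medskip\noindent\emph{Step 1: $\tau_t$ is finitely additive.} Let $A$ and $B$ be disjoint. The inequality $\tau_t(A\cup B)\le\tau_t(A)+\tau_t(B)$ follows from subadditivity of the outer integral. Given $\mu,\nu\in\NN_t$, the law of $(\omega\cap A)\cup(\omega'\cap B)$ under $\mu\otimes\nu$ also belongs to $\NN_t$. By (\ref{eq:O1}) and (\ref{eq:O2}),
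\[
\tau_t(A\cup B)\ge\int^*\Lambda(\omega\cap A)\,d\mu(\omega)+\int^*\Lambda(\omega'\cap B)\,d\nu(\omega').
\]
Taking suprema over $\mu$ and $\nu$ gives the reverse inequality.

It follows that $\tau=\lim_{t\downarrow0}\tau_t$ is finitely additive, with $0\le\tau\le\tau_t\le\Lambda$. Put $\rho=\Lambda-\tau$ on subsets of $\Na$. This is a nonnegative finitely additive measure that vanishes on finite sets. By hypothesis, $\rho(\Na)\ge\Lambda(\Na)-\tau_\eta(\Na)>0$.

\medskip\noindent\emph{Step 2: sparse random sets are small for $\rho$.} Let $\kappa(t)=\tau_{2t}(\Na)-\tau(\Na)$, which tends to $0$ with $t$. We claim that
\begin{equation}\label{eq:small}
\int^*\rho(\omega)\,d\mu(\omega)\le\kappa(t)\quad\text{for all }\mu\in\NN_t .
\end{equation}
Fix $\gamma>0$, and choose $\nu\in\NN_t$ with $\int^*\Lambda\,d\nu\ge\tau_t(\Na)-\gamma$. By subadditivity, every $A\subseteq\Na$ satisfies
\[
\int^*\Lambda(\omega'\setminus A)\,d\nu(\omega')\ge\tau_t(\Na)-\gamma-\tau_t(A)=\tau_t(\Na\setminus A)-\gamma\ge\tau(\Na)-\tau(A)-\gamma .
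\]
For $\mu\in\NN_t$, the law of $\omega\cup\omega'$ under $\mu\otimes\nu$ belongs to $\NN_{2t}$. Using (\ref{eq:O1}), (\ref{eq:O2}) and the last display with $A=\omega$, we obtain
\begin{align*}
\tau_{2t}(\Na)&\ge\int^*\Big(\Lambda(\omega)+\int^*\Lambda(\omega'\setminus\omega)\,d\nu(\omega')\Big)d\mu(\omega)\\
&\ge\tau(\Na)-\gamma+\int^*\rho(\omega)\,d\mu(\omega).
\end{align*}
As $\gamma$ is arbitrary, (\ref{eq:small}) follows.

\medskip\noindent\emph{Step 3: $\rho$ defines a medial limit.} Let $L$ be the linear functional on $\ell^\infty$ given by integration against $\rho/\rho(\Na)$. It is positive, has $L(\one)=1$, and vanishes on finitely supported sequences. So it lies between $\liminf$ and $\limsup$.

Fix $\mu\in\Delta([0,1]^\Na)$, $\gamma>0$ and $k\in\Na$. Let $y^1,\dots,y^k$ be independent with law $\mu$, and consider the random set
\[
S=\Big\{n:\frac1k\sum_{i=1}^ky^i_n>\bar\mu_n+\gamma\Big\}.
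\]
By Chebyshev's inequality, the law of $S$ belongs to $\NN_t$ with $t=1/(4k\gamma^2)$. In every coordinate, $\frac1k\sum_iy^i\le\bar\mu+\gamma\one+\one_S$. Therefore
\[
\frac1k\sum_{i=1}^kL(y^i)\le L(\bar\mu)+\gamma+\frac{\rho(S)}{\rho(\Na)} .
\]
Take outer integrals under $\mu^{\otimes k}$. Repeated use of (\ref{eq:O2}) on the left, and (\ref{eq:O1}) and (\ref{eq:small}) on the right, give
\[
\int^*L\,d\mu\le L(\bar\mu)+\gamma+\frac{\kappa(t)}{\rho(\Na)} .
\]
Letting $k\to\infty$ and then $\gamma\to0$ yields $\int^*L\,d\mu\le L(\bar\mu)$. The same inequality for the law of $\one-y$ yields $\int^*(-L)\,d\mu\le-L(\bar\mu)$. Hence $L$ is $\mu$-measurable and satisfies (\ref{eq:medial}).
\end{proof}

We turn to the proposition. Let $b$ and $a$ denote the left and the right side of (\ref{eq:margin}).

\medskip\noindent\emph{A medial limit exists.} On the convex set $C=\{y\in\ell^\infty:\sup_ny_n\le1\}$ define
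\[
v(y)=\inf\{\mu(h):\mu\in\Delta(\Omega),\ \bar\mu_n\ge y_n\text{ for all but finitely many }n\}.
\]
The measure $\delta_\one$ is always admissible, so $v$ is bounded. It is convex and nondecreasing, and it is unaffected by changes in finitely many coordinates. The point $y^0=(1-\eta)\one$ is interior to $C$, and $v(y^0)=b$. By the Hahn--Banach theorem, a bounded convex function has a continuous subgradient at an interior point. Thus some $\Lambda\in(\ell^\infty)^*$ satisfies
\[
v(y)\ge b+\Lambda(y-y^0)\quad\text{for all }y\in C.
\]
Taking $y=y^0-z$ with $z\ge0$ shows that $\Lambda$ is positive. Taking $y=y^0+\eta\one_{\{n\}}$ then shows that $\Lambda(\{n\})=0$ for each $n$. For $\omega\in\Omega$ the measure $\delta_\omega$ is admissible in $v(\omega)$, so
\[
h(\omega)\ge v(\omega)\ge b+\Lambda(\omega)-\Lambda(\Na).
\]
For every $\mu\in\NN_\eta$ it follows that $\int^*\Lambda\,d\mu\le\Lambda(\Na)-(b-a)$. Since $b>a$, Fact \ref{fact:key} applies.

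\medskip\noindent\emph{The function $h$ is not Borel.} We use a category argument in the spirit of Blackwell (1980). Fix an integer $r\ge1/\eta$. Every comeager set $W\subseteq\Omega$ contains $r$ sets $\omega^1,\dots,\omega^r$ that partition $\Na$. Indeed, each of the $r$ maps $z\mapsto\{n:z_n=i\}$ from $\{1,\dots,r\}^\Na$ to $\Omega$ is continuous and open. The $r$ preimages of $W$ are therefore comeager, and have a point in common.

Suppose that $h$ is Borel. If $W=\{h\ge b\}$ is comeager, then $\mu=\frac1r\sum_i\delta_{\omega^i}$ belongs to $\NN_\eta$ and has $\mu(h)\ge b>a$, which is impossible. Otherwise $\{h<b\}$ is comeager in the cylinder of some finite word $u$. Let $T(\omega)$ be the word $u$ followed by the sequence $\one-\omega$. The set $W=\{\omega:h(T(\omega))<b\}$ is comeager. Now $\mu=\frac1r\sum_i\delta_{T(\omega^i)}$ belongs to $\HH_\eta$ and has $\mu(h)<b$, which is also impossible. \qed

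\subsection{Proof of Theorem \ref{thm:converse}}

Write $\theta=\theta(\MA)$. If $\theta=0$, take $\PP=\QQ$ to be a singleton. Otherwise choose $\gamma\in(0,\theta/2)$ and $\eta\in(0,1/2)$ with $4\gamma+4\eta\le\epsilon$, and put $c=\theta-2\gamma\in(0,1)$. We will construct a continuous map $\omega\mapsto R_\omega$ from $\Omega$ to $\MA$, and stakes $f_n\in\sC$, such that
\begin{equation}\label{eq:embedding}
(2\omega_n-1)R_\omega(f_n)>c\quad\text{for all }\omega\in\Omega\text{ and }n\in\Na.
\end{equation}
The construction is a variant of the usual Cantor scheme for producing orthogonal measures, as in Burgess and Mauldin (1981).

Let $\lambda_0$ attain $\theta$, and let $\varphi\colon\Na^\Na\to\MA$ be a continuous surjection. Call a nonempty set $S\subseteq\Na^\Na$ \emph{large} if $\theta(\varphi(S))>\theta-\gamma$, and call all other sets \emph{small}. By Fact \ref{fact:theta}, countable unions of small sets are small. Since $\Na^\Na$ has a countable base, the union of all small open sets is small. Its complement $T$ is therefore nonempty, and $U\cap T$ is large for every open set $U$ that meets $T$.

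Fix a complete metric on $\Na^\Na$, and put $U_\emptyset=\Na^\Na$. By induction on $n\ge1$ we choose a stake $f_n\in\sC$ and, for each binary word $u$ of length $n$, an open set $U_u$ with the following properties. It meets $T$, has diameter at most $2^{-n}$, and has its closure inside $U_{u^-}$, where $u^-$ is $u$ without its last letter. Moreover,
\[
(2u_n-1)\,\varphi(\alpha)(f_n)>c\quad\text{for all }\alpha\in U_u .
\]

List the words of length $n$ as $u^1,\dots,u^J$. Using largeness, choose successively $\alpha^j\in U_{(u^j)^-}\cap T$ so that $R_j=\varphi(\alpha^j)$ has more than $\theta-\gamma$ of its mass singular to $\lambda_0+R_1+\dots+R_{j-1}$. There are then Borel sets $E_j$ with
\[
R_j(E_j)>\theta-\gamma,\qquad\lambda_0(E_j)=0,\qquad R_i(E_j)=0\ \text{ for }i<j.
\]
Removing $\bigcup_{i>j}E_i$ from $E_j$ preserves these properties, so we may take the $E_j$ disjoint. Their union $E$ is $\lambda_0$-null. Hence $R_j(E)\le\theta$ and $R_j(E\setminus E_j)<\gamma$. The Borel stake $g=\sum_j(2u^j_n-1)\one_{E_j}$ thus satisfies
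\[
(2u^j_n-1)R_j(g)>\theta-2\gamma=c\quad\text{for each }j.
\]
These finitely many strict inequalities persist for a continuous stake $f_n$ close enough to $g$ in $L^1(\sum_jR_j)$. By continuity, a sufficiently small neighborhood of $\alpha^j$ serves as $U_{u^j}$. This completes the induction.

For $\omega\in\Omega$, let $\alpha(\omega)$ be the unique point in all the sets $U_u$ with $u$ an initial segment of $\omega$. Then $R_\omega=\varphi(\alpha(\omega))$ is continuous in $\omega$ and satisfies (\ref{eq:embedding}).

The map $\mu\mapsto R_\mu=\int R_\omega\,d\mu(\omega)$ is affine and continuous from $\Delta(\Omega)$ to $\mix\MA$. Let $\PP$ and $\QQ$ be the images of $\HH_\eta$ and $\NN_\eta$. They are convex, $\PP$ is $\sigma$-compact, and $\QQ$ is compact. By (\ref{eq:embedding}), each $P\in\PP$ has $P(f_n)\ge(1-\eta)c-\eta\ge c-2\eta$ for all large $n$. Likewise, each $Q\in\QQ$ has $Q(f_n)\le-c+2\eta$ for all $n$. Theorem \ref{thm:duality}(i), applied to the bet $\liminf_n[P(f_n)-Q(f_n)]$, gives
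\[
D(\PP,\QQ)\ge2c-4\eta\ge2\theta-\epsilon .
\]

Finally, suppose that $f\in\sU$ has positive gain. By Fact \ref{fact:mixture}, the function $h(\omega)=R_\omega(f)$ is universally measurable, is Borel if $f$ is, and satisfies $\mu(h)=R_\mu(f)$. So (\ref{eq:margin}) holds. By Proposition \ref{prop:core}, $f$ is not Borel and (M) holds. \qed

\subsection{Proof of Corollary \ref{cor:gap}}

If $\PP\subseteq\mix\MA$, then $\theta(\PP)\le\theta(\MA)$ by Fact \ref{fact:theta}. Theorem \ref{thm:duality} therefore gives $\Gamma_\sU\le\Gamma_\sB\le2\theta(\MA)$, and $\Gamma_\sU=0$ under (M). The matching lower bounds are Theorem \ref{thm:converse}. \qed

\subsection{Proof of Proposition \ref{prop:attain}}

The space $X$ contains a homeomorphic copy of $\Omega$, and restricting a stake to it preserves Borel and universal measurability. So we may assume that $X=\Omega$. Take $\eta=1/3$, let $P_0$ and $Q_0$ be as in Example \ref{ex:canonical}, and define
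\[
\KK=\bigcup_{k\ge1}\Big\{\Big(1-\frac1k\Big)P_0+\frac1k\,\mu:\mu\in\HH_{\eta,k}\Big\}.
\]
Each set in this union is compact and contains $P_0$, and the sets shrink to $P_0$ as $k\to\infty$. Hence $\KK$ is compact. Let $\PP=\mix\KK$ and $\QQ=\NN_\eta$, which are compact and convex. Since $P_0\in\KK\subseteq\HH_\eta$, Example \ref{ex:canonical} gives
\[
D(\PP,\QQ)=D(\KK,\QQ)=\norm{P_0-Q_0}_1=2/3 .
\]

Suppose that $f\in\sU$ has gain $2/3$. Then equality holds throughout in
\[
2/3=\inf_{P\in\PP}P(f)-\sup_{Q\in\QQ}Q(f)\le P_0(f)-Q_0(f)\le2/3 .
\]
So $P_0$ minimizes $P(f)$ over $\PP$, and $Q_0$ maximizes $Q(f)$ over $\QQ$. Comparing $P_0$ with $(1-\frac1k)P_0+\frac1k\mu$ shows that $\mu(f)\ge P_0(f)$ for every $k$ and every $\mu\in\HH_{\eta,k}$. Thus $h=f$ satisfies (\ref{eq:margin}). By Proposition \ref{prop:core}, $f$ is not Borel and (M) holds. Conversely, (M) provides an optimal stake by Theorem \ref{thm:duality}(iii). \qed

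\subsection{Proof of Theorem \ref{thm:equivalence}}

Statement (i) implies (ii) by Theorem \ref{thm:duality}(iii), and (ii) clearly implies (iii) and (iv). That (iii) implies (i) follows from Theorem \ref{thm:converse} with $\MA=\Delta(X)$ and $\epsilon/2$ in place of $\epsilon$. That (iv) implies (i) follows from Proposition \ref{prop:attain}. The independence of (i) was recalled in Section \ref{sec:setting}. \qed

\subsection{Proof of Proposition \ref{prop:spaces}}

If $X$ is compact, use Fact \ref{fact:compact}. If $X$ is countable, every set of probabilities is dominated and Theorem \ref{thm:duality}(ii) applies. A discrete Polish space is countable, and all stakes on it are continuous. Under (M), use Theorem \ref{thm:duality}(iii). This proves sufficiency in the three cases.

For necessity, suppose that $X$ is not compact, and let $K\subseteq X$ be compact. Choose distinct points $z_k\notin K$ with no accumulation point, and fix $t\in(0,1)$. Given compact convex sets $\KK_k\subseteq\Delta(K)$, define
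\[
\mathcal T((\KK_k)_k)=\Big\{\sum_kw_k\big[(1-t)R_k+t\delta_{z_k}\big]:w\in\Delta(\Na),\ R_k\in\KK_k\Big\}.
\]
This set is convex. To see that it is closed, let a sequence of its elements, with data $w^j$ and $R^j_k$, converge to $R$. The set $F=K\cup\{z_k:k\in\Na\}$ is closed, so the convergence takes place in $\Delta(F)$. Since $K$ and each $\{z_k\}$ are clopen in $F$, we have $R(K)=1-t$ and $w^j_k\to w_k:=R(\{z_k\})/t$. Hence $\sum_kw_k=1$, and $w^j\to w$ in $\ell^1$. Along a subsequence, $R^j_k$ converges to some $R_k\in\KK_k$ for every $k$. So $R$ has the required form.

Given compact convex sets $\PP_k,\QQ_0\subseteq\Delta(K)$, put $\PP_\infty=\bigcup_k\PP_k$. Let $\PP=\mathcal T((\PP_k)_k)$ and $\QQ=\mathcal T((\QQ_0)_k)$, which coincide with their sets of mixtures. Restricting measures to $K$ gives
\[
D(\PP,\QQ)\ge(1-t)D(\PP_\infty,\QQ_0).
\]
Comparing elements of $\PP$ and $\QQ$ whose weights are concentrated on the same $k$ gives
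\[
G(f;\PP,\QQ)\le(1-t)\,G(f;\PP_\infty,\QQ_0)\quad\text{for all }f\in\sU .
\]

If $X$ is not discrete, choose points $x_k\ne x$ converging to $x$. Take $K=\{x,x_1,x_2,\dots\}$, $\PP_k=\{\delta_{x_k}\}$ and $\QQ_0=\{\delta_x\}$. Then $D(\PP,\QQ)\ge2(1-t)$ and $V_\sC(\PP,\QQ)=0$.

If $X$ is uncountable, take $K$ to be a copy of $\Omega$, with $\PP_k=\HH_{\eta,k}$ and $\QQ_0=\NN_\eta$. Then $D(\PP,\QQ)\ge(1-t)(2-4\eta)$. By Proposition \ref{prop:core}, $V_\sB(\PP,\QQ)=0$, and $V_\sU(\PP,\QQ)=0$ if (M) fails. Since $t$ and $\eta$ can be arbitrarily small, the proof is complete. \qed

\subsection{Proof of Proposition \ref{prop:pooling}}

Condition (i) says that $D(\{P\},\QQ)\le\epsilon$, and (ii) says that $V_\sB(\{P\},\QQ)\le\epsilon$. They are equivalent by Theorem \ref{thm:duality}(ii).

Assume (ii), and let $f$ and $g$ be as in (iii). The function $g-f$ is a constant plus $\frac12\osc(f-g)$ times a Borel stake. Hence
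\[
P(g-f)\le\sup_{Q\in\QQ}Q(g-f)+\tfrac\epsilon2\osc(f-g)\le\tfrac\epsilon2\osc(f-g).
\]
Conversely, apply (iii) to a Borel stake $g$ and the constant $f=\sup_{Q\in\QQ}Q(g)$. Since $\osc g\le2$, this gives (ii). \qed

\subsection{Proof of Proposition \ref{prop:testing}}

The substitution $f=2\phi-1$ matches tests with Borel stakes, and the worst-case risk of $\phi$ is $1-\frac12G(f;\PP,\QQ)$. It also gives $\inf_\phi[Q(\phi)+P(1-\phi)]=1-\frac12\norm{P-Q}_1$. Thus $r^*=1-\frac12V_\sB$ and $b^*=1-\frac12D$. The three assertions now follow from Theorem \ref{thm:duality}(ii), Corollary \ref{cor:gap}, and Proposition \ref{prop:attain} together with Fact \ref{fact:compact}. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Bartl, D., Cheridito, P., Kupper, M. (2019). Robust expected utility maximization with medial limits. \textit{Journal of Mathematical Analysis and Applications}, 471, 752--775.

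Blackwell, D. (1980). There are no Borel SPLIFs. \textit{Annals of Probability}, 8, 1189--1190.

Burgess, J. P., Mauldin, R. D. (1981). Conditional distributions and orthogonal measures. \textit{Annals of Probability}, 9, 902--906.

Christensen, J. P. R. (1974). \textit{Topology and Borel Structure}, Amsterdam: North-Holland.

Kechris, A. S. (1995). \textit{Classical Descriptive Set Theory}, New York: Springer.

Klein, I., K\"ostenberger, G. (2026). Can the $L^1$-$L^\infty$ duality be restored for non-dominated families of probability measures? \textit{arXiv:2605.04912}.

Kneser, H. (1952). Sur un th\'eor\`eme fondamental de la th\'eorie des jeux. \textit{C. R. Acad. Sci. Paris}, 234, 2418--2420.

Kraft, C. (1955). Some conditions for consistency and uniform consistency of statistical procedures. \textit{University of California Publications in Statistics}, 2, 125--142.

Larson, P. B. (2009). The Filter Dichotomy and medial limits. \textit{Journal of Mathematical Logic}, 9, 159--165.

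Larsson, M., Ramdas, A., Ruf, J. (2026). A complete characterization of testable hypotheses. \textit{arXiv:2601.05217}.

Meyer, P.-A. (1973). Limites m\'ediales, d'apr\`es Mokobodzki. \textit{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Mathematics 321, 198--204.

Nascimento, L. (2024). Bounded arbitrage and nearly rational behavior. \textit{Economic Theory}, doi:10.1007/s00199-023-01515-y; \textit{arXiv:2212.02680}.

Nutz, M. (2014). Superreplication under model uncertainty in discrete time. \textit{Finance and Stochastics}, 18, 791--803.

Talagrand, M. (1981). Separation of orthogonal sets of measures (results of G. Mokobodzki). In Z. Frol\'ik (ed.), \textit{Abstracta, 9th Winter School on Abstract Analysis}, Prague: Czechoslovak Academy of Sciences, 173--175.

\endgroup

\end{document}
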